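\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\bdd}{\partial}
\newcommand{\Int}{{\rm Int}\,}

\begin{document}

\title{A short proof of Wu's theorem on knots of wrapping number 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $K$ be a hyperbolic knot in a solid torus, and $D$ a meridian
  disk that meets it in two points.  Wu proved that, apart from the
  Whitehead knot, such a knot has at most one exceptional surgery,
  necessarily integral and toroidal, whenever the frontier of
  $N(K\cup D)$ is incompressible in the exterior of $K$.  We give a
  shorter proof by cutting punctured surfaces along $D$.  Integrality
  comes from an Euler characteristic count, and uniqueness from one
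  algebraic intersection number.  No characteristic submanifold theory
  is needed.
\end{abstract}

\section{Introduction} \label{sec:1}

Let $K$ be a hyperbolic knot in a solid torus $V$, and let $r$ be a
slope on $\bdd N(K)$ other than the meridian.  The result of $r$
surgery is written $(V,K,r)$, and the surgery is {\em exceptional\/}
when this manifold fails to be hyperbolic.  The surgeries that return a
solid torus are known from the work of Berge \cite{Be} and Gabai
\cite{Ga}.  Scharlemann \cite{Sch2} ruled out reducible surgeries, and
Gordon and Luecke \cite{GL} proved that a toroidal slope is at distance
at most 2 from the meridian.

Much more is true when $K$ has {\em wrapping number\/} 2, that is, when
some meridian disk $D$ meets $K$ in two points and none meets it in
fewer.  Let $X$ be the exterior of $K\cup D$ in $V$, and let $\bdd_h X$
be its frontier.  The purpose of this note is to reprove the main
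theorem of Wu's paper \cite[Theorem 3.8]{Wu}.

\bigskip \noindent
{\bf Theorem \ref{thm:main} (Wu).}
{\em Let $K\subset V$ be a hyperbolic knot of wrapping number 2, other
  than the Whitehead knot, for which $\bdd_h X$ is incompressible in
  $X$.  Then at most one surgery $(V,K,r)$ is exceptional.  If there is
  one, then $r$ is integral and $(V,K,r)$ is toroidal.}
\bigskip

The proof in \cite{Wu}, the only one we know of, performs the surgery
inside $N(K\cup D)$ and compares the essential annuli on the two sides
of $\bdd_h X$.  In $X$ the annuli are controlled by the characteristic
pair of Jaco and Shalen \cite{JS}.  On the other side there are
separate arguments for non-integral slopes, for winding number 0, and
for winding number 2.  The last of these classifies curves on a Klein
bottle, lifts them to a twisted $I$-bundle, and follows them under Dehn
twists.

We stay in the knot exterior and replace these steps by two counts,
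neither of which depends on the winding number.  Cut an essential
punctured surface along $D$.  Adding up the Euler characteristics of
the pieces shows that exceptional slopes are integral, that no
essential sphere or disk is created, and that a punctured torus falls
into annuli (Lemma \ref{lemma:count}).  For two punctured tori of
different slopes, the boundaries of these annuli can be oriented so as
to have the same algebraic intersection number on $\bdd_h X$ as the
boundaries of the tori have on $\bdd N(K)$.  So two of the annuli
cross, and their neighborhood is a large $I$-bundle (Lemma
\ref{lemma:cross}).  Only the Whitehead knot has room for one (Lemma
\ref{lemma:bundle}).

Two ideas are taken from \cite{Wu} and proved again below: the
recognition of the Whitehead knot from an $I$-bundle (Lemmas 3.1 and
3.2 there), and the exclusion of Seifert fibrations by a horizontal
surface (Lemmas 3.3(2) and 3.4(1)).  The arcs in which a punctured
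torus meets $D$ also appear, for another purpose, in Section 4 of that
paper.  Our first count is an elementary case of Scharlemann's index of
a parameterizing surface \cite{Sch1}, and inequalities of the same form
were obtained by Lackenby \cite{La} and Taylor \cite{Ta} from sutured
manifold theory.  Thickening two crossing annuli to an $I$-bundle is a
classical device; compare \cite{NS}.  None of the results mentioned so
far is used in the proof.  Beyond standard cut and paste we need only
the theorems of Thurston and Waldhausen stated in Section \ref{sec:2},
on which the original proof also relies.

\section{Preliminaries} \label{sec:2}

Let $M$ be a compact orientable 3-manifold and $G$ a subsurface of
$\bdd M$.  A connected orientable surface, properly embedded in $M$ and
bounded by one or more nontrivial curves of $G$, is {\em essential in
$(M,G)$} if it is incompressible and has no boundary compressing disk
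meeting $\bdd M$ in an arc of $G$.  We omit $G$ when $G=\bdd M$.  A
torus is essential if it is incompressible and not boundary parallel.
An arc or circle in a surface is essential if it does not cut off a
disk.  When $M$ is irreducible and $G$ is incompressible we have the
following standard consequences of the loop theorem and innermost disk
arguments; see \cite{Ha, Ja} for background.

\begin{itemize}
\item[(a)] A connected orientable incompressible surface bounded by
  nontrivial curves of $G$ is either essential or an annulus parallel
  into $G$, provided that it is an annulus or that $G$ consists of
  tori.
\item[(b)] An essential arc in an essential surface cannot be homotoped
  into $G$ with its endpoints fixed.
\item[(c)] Two essential surfaces can be isotoped so that their
  boundaries meet minimally and every component of their intersection
  is essential in both.
\end{itemize}

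We also use two theorems about an irreducible $M$ whose boundary is a
torus.

\begin{itemize}
\item[(d)] (Thurston \cite{Th}.)  If $M$ contains no essential torus
  and is not hyperbolic, then it is Seifert fibered, and so contains an
  essential disk or annulus.
\item[(e)] (Waldhausen \cite{Wa}; see also \cite[Section 1.2]{Ha}.)  If
  $M$ is Seifert fibered, a surface whose components are essential can
  be isotoped to be either a union of fibers or transverse to all
  fibers.  In the second case it cuts $M$ into $I$-bundles.
\end{itemize}

Now let $K$ and $D$ be as in the introduction.  The exterior
$E=V-\Int N(K)$ is hyperbolic, so it is irreducible and contains no
essential disk, annulus or torus.  The pair of pants $P=D\cap E$ has
two {\em inner circles}, which are meridians of $K$, and the {\em outer
circle\/} $\bdd D$.  Every nontrivial simple closed curve in $P$ is
parallel to one of these, so $P$ is incompressible, and essential by
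(a).

Removing a product neighborhood $P\times I$ from $E$ leaves the
irreducible manifold $X$.  It is the exterior of a two-string tangle
$\tau$ in the ball $B$ obtained by cutting $V$ along $D$.  The genus
two surface $\bdd X$ is made of two copies of $P$, two annuli from
$\bdd N(K)$ which we call {\em tubes}, and an annulus $\bdd_v X$ from
$\bdd V$.  Write $F=\bdd_h X$ for the union of the tubes and the copies
of $P$.  Each component of $F$ is a cyclic chain in which tubes
alternate with copies of $P$.  Thus $F$ is either one twice punctured
torus or two once punctured tori.

The {\em clasp\/} is the tangle in $D^2\times[0,1]$ formed by two
arches lying in perpendicular planes through the axis, and symmetric
about it.  One rises from the bottom disk to height $2/3$, and the
other hangs from the top disk to height $1/3$.  Gluing top to bottom by
a quarter turn gives the {\em Whitehead knot}.  The two directions of
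turning give mirror images, and we use the name for any pair $(V,K)$
homeomorphic to these.

Write $(V,K,r)=E\cup J$, where $J$ is the attached solid torus.  An
{\em $r$-surface\/} is an essential surface $Q$ in $E$ that has $n\geq
1$ boundary components on $\bdd N(K)$, all of slope $r$.  It may also
have boundary on $\bdd V$.  Adding $n$ meridian disks of $J$ gives a
surface $\hat Q$ in $(V,K,r)$.  The next lemma is well known.

\begin{lemma} \label{lemma:punctured}
  If $(V,K,r)$ is reducible, then there is an $r$-surface $Q$ with
  $\hat Q$ a sphere.  If it is irreducible, then every essential disk,
  annulus or torus in it is isotopic to $\hat Q$ for some $r$-surface
  $Q$.
\end{lemma}

\proof Among reducing spheres, or in the given isotopy class, choose
$S$ to meet $J$ in as few meridian disks as possible, and put $Q=S\cap
E$.  There is at least one such disk, as $E$ is hyperbolic.  Surgery
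along a compressing disk of $Q$ would give a reducing sphere in the
first case, and a surface isotopic to $S$ in the second, with fewer
disks.  If $Q$ were a boundary parallel annulus, $S$ could be pushed
off $J$.  So $Q$ is essential by (a).  \qed

\section{Surgery on $K\subset V$} \label{sec:3}

In this section $K$ is hyperbolic of wrapping number 2, and $F$ is
incompressible in $X$.  Surgery slopes are never meridional.

Given an $r$-surface $Q$, we always place $Q$ and $P$ as in (c), with
$Q$ meeting $P\times I$ in $(P\cap Q)\times I$.  The components of
$Q\cap X$ are the {\em faces\/} of $Q$.  Every arc in which the
boundary of a face meets a tube, a copy of $P$, or $\bdd_v X$ is
essential in that piece.  Let $Z\subset F$ be the four meridians that
bound the tubes.  Then:

\begin{itemize}
\item[$(*)$] If $G\subset F$ is a disk or an annulus bounded by
  boundary curves of faces, then every arc of $Z\cap G$ is essential in
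  $G$.
\end{itemize}

\noindent Indeed, since the circles of $Z$ are nontrivial in $F$, an
outermost inessential arc would cut off a disk lying in a single tube
or copy of $P$, and an arc of $\bdd G$ would be inessential in that
piece.  In particular, a boundary curve of a face that lies in $F$ and
meets $Z$ is nontrivial in $F$.

\begin{lemma} \label{lemma:count}
  Let $Q$ be an $r$-surface with $\chi(\hat Q)\geq 0$.  Then $\chi(\hat
  Q)=0$ and $r$ is integral.  If $\hat Q$ is a torus, then all faces of
  $Q$ are annuli.
\end{lemma}

\proof Let $\Delta\geq1$ be the distance from $r$ to the meridian, and
let $k=|\bdd Q\cap\bdd D|$.  For a face $f$, let $k(f)$ be the number
of arcs of $\bdd f\cap\bdd_v X$, so that $\sum k(f)=k$.  There are
$n\Delta+k/2$ arcs in $P\cap Q$, and cutting $Q$ along each one raises
the Euler characteristic by 1.  As $\chi(Q)=\chi(\hat Q)-n$, we obtain
\[
  \chi(\hat Q)+n(\Delta-1)\;=\;
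  \sum_f\Big(\chi(f)-\tfrac12\,k(f)\Big).
\]
A positive term on the right would come from a disk $f$ with $k(f)\leq
1$.  Suppose $k(f)=0$.  The circles of $P\cap Q$ and of $\bdd Q$ are
nontrivial in $Q$, so $\bdd f$ is none of these.  Hence it lies in $F$
and meets $Z$, and $f$ compresses $F$ by $(*)$.  Suppose $k(f)=1$.
Then the frontier of $N(f\cup\bdd_v X)$ in $X$ is a disk whose boundary
lies in $F$ and divides $\bdd X$ into two once punctured tori, so this
disk compresses $F$.

Thus no term on the right is positive.  Neither term on the left is
negative, so all terms vanish.  If $\hat Q$ is a torus then $k=0$, and
each face has $\chi(f)=0$.  \qed
\bigskip

Let $W\subset X$ be an $I$-bundle over a compact connected surface, and
let $\bdd_h W$ be its $\bdd I$-bundle.  We call $W$ {\em large\/} if
$W\cap\bdd X=\bdd_h W\subset\Int F$ and $\bdd_h W$ is not planar.

\begin{lemma} \label{lemma:cross}
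  Let $Q$ be an $r$-surface and $Q'$ an $r'$-surface, where $r\neq r'$
  and both $\hat Q$ and $\hat Q'$ are tori.  Then $X$ contains a large
  $I$-bundle.
\end{lemma}

\proof By Lemma \ref{lemma:count} both slopes are integral and all
faces are annuli.  Put $n=|\bdd Q|$ and $n'=|\bdd Q'|$.  The arcs of
$P\cap Q$ have $n$ endpoints on each inner circle and none on the outer
one.  If an arc had both ends on one inner circle, another would have
both ends on the other, and two such essential arcs cannot be disjoint.
So all the arcs join the two inner circles.  They are therefore
parallel copies of one arc, which is unique up to isotopy of $P$.  The
same holds for $Q'$, so we may make the arcs of $P\cap Q'$ disjoint
from those of $P\cap Q$.

Let $C,C'\subset F$ be the unions of those boundary curves of faces of
$Q,Q'$ that meet $Z$.  These curves pass through each tube and each
copy of $P$ without turning back.  Choose a direction around each chain
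of $F$, and orient $C$ and $C'$ to follow it.  On $\bdd N(K)$, orient
all curves of $\bdd Q$ and $\bdd Q'$ in the direction of $K$.  The
crossings of $C$ with $C'$ lie in the tubes, and are exactly the
crossings of $\bdd Q$ with $\bdd Q'$.  In a given tube our two ways of
orienting the arcs agree on all of them or disagree on all of them, and
reversing both strands of a crossing preserves its sign.  With $F$ and
$\bdd N(K)$ oriented as boundaries of $X$ and $E$, the algebraic
intersection numbers therefore satisfy
\[
  C\cdot C'\;=\;\bdd Q\cdot\bdd Q'\;=\;\pm\,nn'(r-r')\;\neq\;0.
\]
Choose components $c\subset C$ and $c'\subset C'$ with $c\cdot c'\neq
0$, and let $A$ and $A'$ be the faces containing them.

We check that $A$, and likewise $A'$, is essential in $(X,F)$.  It is
incompressible because $c$ is nontrivial in $F$, and hence in $X$.  If
it is not essential, then by (a) it is parallel to an annulus $G\subset
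F$, and by $(*)$ some arc of $Z$ spans $G$.  A spanning arc of $A$ is
then homotopic into $\bdd N(K)$ with its endpoints fixed, so by (b) it
cuts off a disk from $Q$.  This disk contains no component of $P\cap
Q$, as these are essential in $Q$.  It therefore lies in $A$, which is
impossible for a spanning arc.

By (c) we may isotope $A$ and $A'$ to meet only in arcs and circles
essential in both.  There is an arc since $c\cdot c'\neq0$, and
consequently there is no circle.  Fiber both annuli by intervals so
that the common arcs are fibers.  Then $W=N(A\cup A')$ is an $I$-bundle
with $\bdd_h W=N(\bdd A\cup\bdd A')$.  This surface contains $c$ and
$c'$, so it is not planar.  \qed

\begin{lemma} \label{lemma:bundle}
  If $X$ contains a large $I$-bundle $W$, then $K$ is the Whitehead
  knot.
\end{lemma}

\proof Place $B$ in $S^3$, and cap off $F$ with two disjoint disks
outside $B$ to get a surface $\hat F$ consisting of one or two tori.
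Let $\Sigma$ be the base of $W$.  The surface $\bdd_h W$ is either
connected or two copies of $\Sigma$.  So each of its components has
positive genus, and is the complement of disjoint disks in a torus of
$\hat F$.

If $W$ is twisted, then $\Sigma$ is nonorientable.  Extend the zero
section of $W$ over half of each annulus lying above $\bdd\Sigma$, and
cap it off with the adjacent disks of $\hat F-\Int\bdd_h W$.  The
result is a closed nonorientable surface embedded in $S^3$, which is
absurd.  So $W=\Sigma\times I$.  Its two ends cannot lie in one torus,
so $F$ consists of two once punctured tori $F_i\supset\Sigma\times i$,
$i=0,1$.  The rest of $F_i$ is a union of disks and one collar of $\bdd
F_i$.

We extend the product structure to $X$.  Let $b$ be a component of
$\bdd\Sigma$.  If one end of $b\times I$ bounds a disk in $F$, so does
the other, because $F$ is incompressible.  The annulus and the two
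disks then bound a ball in $X$, which we add to the product $W$.  When
this has been done for all such $b$, the base $\Sigma$ is a once
punctured torus.  The closure $U$ of $X-W$ is now bounded by $\bdd_v X$
and one other annulus, made of $\bdd\Sigma\times I$ and the two
collars.  With its interior pushed slightly into $U$, this annulus is
properly embedded in $E$ and bounded by meridians of $V$.  It is
incompressible, and hence boundary parallel as $E$ is hyperbolic.  The
parallelism lies on the side of $U$, since the other side contains
$\bdd N(K)$.  So $U$ is a collar of $\bdd_v X$, and we may write
$(X,F)=(\Sigma\times I,\Sigma\times\bdd I)$.

Let $m_i\times i$ be the core of the tube in $F_i$.  Attaching
2-handles to $X$ along these two curves gives $B$, with the strings
$\tau_0,\tau_1$ of $\tau$ as cocores.  Since $H_1(B)=0$, the curves
$m_0,m_1$ generate $H_1(\Sigma)$, so we may assume that they meet in a
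single point.  Choose disjoint proper arcs $\alpha_0,\alpha_1$ in
$\Sigma$ such that $\alpha_i$ crosses $m_i$ once and misses the other
curve.  Their endpoints alternate on $\bdd\Sigma$.  The disks
$\alpha_i\times I$ extend into the 2-handles to disjoint disks along
which the strings can be pushed into $\bdd B$.  There $\tau_0$ runs
from the bottom disk up the side of $B$, over the top between the ends
of $\tau_1$, and down again, while $\tau_1$ does the same upside down.
So $\tau$ is the clasp.

Finally, $(V,K)$ is recovered by gluing the top disk to the bottom
disk.  A disk with two marked points has just two orientation
preserving mapping classes when its boundary is free to rotate.  The
gluing is therefore isotopic to one of the two quarter turns, and $K$
is the Whitehead knot.  \qed

\begin{thm}[Wu] \label{thm:main}
  Let $K\subset V$ be a hyperbolic knot of wrapping number 2, other
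  than the Whitehead knot, for which $\bdd_h X$ is incompressible in
  $X$.  Then at most one surgery $(V,K,r)$ is exceptional.  If there is
  one, then $r$ is integral and $(V,K,r)$ is toroidal.
\end{thm}

\proof By Lemma \ref{lemma:bundle}, $X$ contains no large $I$-bundle.
Let $M=(V,K,r)$ be exceptional.  Lemmas \ref{lemma:punctured} and
\ref{lemma:count} show that $M$ is irreducible and has no essential
disk.  By (d) it contains an essential annulus or torus, so $r$ is
integral by the same two lemmas.

Suppose $M$ is not toroidal.  Then it is Seifert fibered, by (d).  The
closure of $M-X$ is $(P\times I)\cup J$, and the two annuli along which
$P\times I$ meets $J$ are longitudinal on $J$ because $r$ is integral.
The $I$-fibers of $P\times I$ thus extend over $J$, making $(P\times
I)\cup J$ an $I$-bundle with $\bdd I$-bundle $F$.  So $F$ is
incompressible on both sides.  Its components have negative Euler
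characteristic, so they are essential in $M$ by (a) and are not unions
of Seifert fibers.  By (e), $X$ is an $I$-bundle with $\bdd I$-bundle
$F$.  Removing a collar of $\bdd_v X$ leaves a large $I$-bundle, a
contradiction.

Every exceptional surgery is therefore irreducible and toroidal.  Two
of them would produce a large $I$-bundle by Lemmas
\ref{lemma:punctured} and \ref{lemma:cross}, so there is at most one.
\qed

\begin{thebibliography}{Sch2}

\bibitem[Be]{Be} J. Berge, {\em The knots in $D^2\times S^1$ which have
  nontrivial Dehn surgeries that yield $D^2\times S^1$}, Topology Appl.
  {\bf 38} (1991), 1--19.

\bibitem[Ga]{Ga} D. Gabai, {\em Surgery on knots in solid tori},
  Topology {\bf 28} (1989), 1--6.

\bibitem[GL]{GL} C. McA. Gordon and J. Luecke, {\em Toroidal and
  boundary-reducing Dehn fillings}, Topology Appl. {\bf 93} (1999),
  77--90.

\bibitem[Ha]{Ha} A. Hatcher, {\em Notes on basic 3-manifold topology},
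  Cornell University.

\bibitem[Ja]{Ja} W. Jaco, {\em Lectures on three-manifold topology},
  CBMS Regional Conf. Ser. in Math. {\bf 43}, Amer. Math. Soc., 1980.

\bibitem[JS]{JS} W. Jaco and P. Shalen, {\em Seifert fibered spaces in
  3-manifolds}, Mem. Amer. Math. Soc. {\bf 21} (1979), no. 220.

\bibitem[La]{La} M. Lackenby, {\em Surfaces, surgery and unknotting
  operations}, Math. Ann. {\bf 308} (1997), 615--632.

\bibitem[NS]{NS} W. Neumann and G. Swarup, {\em Canonical
  decompositions of 3-manifolds}, Geom. Topol. {\bf 1} (1997), 21--40.

\bibitem[Sch1]{Sch1} M. Scharlemann, {\em Sutured manifolds and
  generalized Thurston norms}, J. Differential Geom. {\bf 29} (1989),
  557--614.

\bibitem[Sch2]{Sch2} M. Scharlemann, {\em Producing reducible
  3-manifolds by surgery on a knot}, Topology {\bf 29} (1990),
  481--500.

\bibitem[Ta]{Ta} S. Taylor, {\em Exceptional surgeries on knots with
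  exceptional classes}, arXiv:1305.1597.

\bibitem[Th]{Th} W. Thurston, {\em Three dimensional manifolds,
  Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc.
  {\bf 6} (1982), 357--381.

\bibitem[Wa]{Wa} F. Waldhausen, {\em Eine Klasse von 3-dimensionalen
  Mannigfaltigkeiten I}, Invent. Math. {\bf 3} (1967), 308--333.

\bibitem[Wu]{Wu} Y.-Q. Wu, {\em Dehn surgery on knots of wrapping
  number 2}, Algebr. Geom. Topol. {\bf 13} (2013), 479--503.  Statement
  numbers refer to arXiv:1105.4287v1.

\end{thebibliography}

\end{document}
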